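\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\rr}{\tilde r}
\newcommand{\ul}{\underline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\case}[1]{\medskip\noindent\textbf{Case #1:}}

\title[A fixed path versus long paths and cycles]{On-line Ramsey numbers of a fixed path versus long paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the on-line Ramsey game, Builder presents edges one at a time and Painter
immediately colours each of them red or blue. The on-line Ramsey number
$\rr(G,H)$ is the number of rounds Builder needs to force a red $G$ or a
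blue $H$. We determine $\rr(P_k,P_n)$ and $\rr(P_k,C_n)$ up to an additive
constant for every fixed $k\ge3$: both are equal to
$\min\{\frac{2k-1}{k+1},\frac53\}\,n+O(1)$. The cases $k=5,6,7,8$ were open.
In particular, the limit $3/2$ conjectured by Cyman, Dzido, Lapinskas and Lo
for all $k\ge5$ is correct if and only if $k=5$.
\end{abstract}

\section{Introduction}

By Ramsey's theorem, for any graphs $G$ and $H$ there is a finite graph whose
every red-blue edge colouring yields a red $G$ or a blue $H$. The fewest edges
such a graph can have is the \emph{size Ramsey number} of Erd\H{o}s, Faudree,
Rousseau and Schelp~\cite{EFRS}. We study the adaptive version of this
parameter, due to Beck~\cite{Beck} and to Kurek and Ruci\'nski~\cite{KR}. Two
players take turns on an infinite complete graph: Builder picks an edge, and
Painter gives it one of the two colours. The \emph{on-line Ramsey number}
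$\rr(G,H)$ is the least $t$ such that Builder can guarantee a red $G$ or a blue
$H$ within $t$ rounds.

Paths have received particular attention. Write $P_n$ and $C_n$ for the path
and the cycle on $n$ vertices. Grytczuk, Kierstead and Pra\l{}at~\cite{GKP}
showed that $\rr(P_k,P_n)\le 2k+2n-7$ for $k,n\ge2$. Cyman, Dzido, Lapinskas
and Lo~\cite{CDLL} considered fixed $k$, and their results include the following.

\begin{thm}[\cite{CDLL}]\label{thm:cdll}
For all $n\ge4$, we have $\rr(P_3,P_n)=\lceil5(n-1)/4\rceil$,
$(7n-5)/5\le\rr(P_4,P_n)\le(7n+45)/5$ and $\rr(P_5,P_n)\ge3(n-1)/2$.
\end{thm}

They conjectured that $\rr(P_4,P_n)=\lceil7n/5\rceil-1$, and that
$\rr(P_k,P_n)/n\to3/2$ for each $k\ge5$. The first conjecture was proved by
Bednarska-Bzd\k{e}ga~\cite{BB} and by Zhang and Zhang~\cite{ZZ}. Towards the
second, it was shown in~\cite{BB} that $\rr(P_k,P_n)\le5n/3+12k$. Mond and
Portier~\cite{MP} then disproved the second conjecture by showing that the
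coefficient $5/3$ is optimal for $k\ge10$. Adamska and Adamski~\cite{AA}
extended this to $k=9$, improved the lower bounds for $k=7,8$, and proved that
the limit of $\rr(P_k,P_n)/n$ always exists. Beilis and Curbelo~\cite{BC} also
proved existence, and showed that replacing $P_n$ by $C_n$ changes the number by
at most $6k$ when $n>k^2$.

This left the limit unknown for four values of $k$. We determine it in all four.
\[
\begin{array}{l|cccc}
k&5&6&7&8\\\hline
\text{previous lower bound \cite{CDLL,AA}}&3/2&3/2&8/5&18/11\\
\text{previous upper bound \cite{BB}}&5/3&5/3&5/3&5/3\\
\text{value}&3/2&11/7&13/8&5/3
\end{array}
\]
Together with the known cases, these values follow a single formula.

\begin{thm}\label{thm:main}
For every fixed $k\ge3$, both $\rr(P_k,P_n)$ and $\rr(P_k,C_n)$ are equal to
\[
\min\left\{\frac{2k-1}{k+1},\frac53\right\}n+O(1).
\]
\end{thm}

The formula has a simple interpretation. Suppose that Builder has many disjoint
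red copies of $P_{k-1}$, each costing $k-2$ rounds. Every edge from an end of
one of them to a vertex outside it must be blue, and so must every edge between
corresponding inner vertices of two of them. Each copy therefore contributes
$k+1$ vertices to a long blue path: its own $k-1$ vertices and two further ones.
This gives $1+\frac{k-2}{k+1}$ rounds per vertex. Theorem~\ref{thm:main} says
that for $k\le8$ neither player can improve on this rate.

Our lower bound applies to arbitrary blue graphs. Let $v_1(H)$ be the number of
vertices of degree $1$ in $H$.

\begin{thm}\label{thm:lower}
Let $k\in\{6,7,8\}$, and let $H$ be a graph without isolated vertices. Then
\[
\rr(P_k,H)\ge\frac{2k-1}{k+1}|H|-v_1(H).
\]
\end{thm}

The proof uses the potential method of Mond and Portier~\cite{MP}, including
their division of vertices into central, outer and terminal ones, with tables of
weights as in~\cite{AA}. The gain over~\cite{AA} comes from the red components
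consisting of one edge. We weigh such a component as a whole, and Painter's
answer at one of its vertices depends on the blue degrees of both.

\begin{thm}\label{thm:upper}
For $k\in\{5,6,7\}$, we have $\rr(P_k,P_n)\le\frac{2k-1}{k+1}n+O(1)$.
\end{thm}

For this bound Builder keeps a stock of small coloured structures. We show that
however these structures are priced, he has a move which loses nothing. An
argument in the spirit of Blackwell's approachability theorem~\cite{Bl} converts
this into a strategy whose total loss is bounded.

We do not estimate the additive constants in Theorem~\ref{thm:upper}. In
particular, the exact formula proposed in~\cite{CDLL} remains undecided in the
one case where its leading term is correct.

\begin{question}
Is $\rr(P_5,P_n)=\lfloor3n/2\rfloor$ for all large $n$?
\end{question}

The rest of the paper is arranged as follows. Section~\ref{sec:lower} contains
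the proof of Theorem~\ref{thm:lower}. Section~\ref{sec:tools} collects three
elementary strategies for Builder, and Section~\ref{sec:upper} proves
Theorems~\ref{thm:upper} and~\ref{thm:main}. The case analysis needed for
Section~\ref{sec:upper} is carried out in the Appendix.

\section{Notation and conventions}

The \emph{length} of a path is its number of edges, and $|H|$ is the number of
vertices of $H$. Implicit constants depend only on $k$. An edge is
\emph{uncovered} once Builder has chosen it, and a vertex is \emph{new} if it
lies in no uncovered edge. A vertex of blue degree $d$ has $\max\{2-d,0\}$
\emph{slots}.

As in~\cite{CDLL}, Builder may choose an uncovered edge again. This takes a round
and leaves the colour unchanged, so it does not affect $\rr(G,H)$. When proving
upper bounds we assume that Painter never completes a red $P_k$, since doing so
would only end the game sooner.

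\section{Lower bounds}\label{sec:lower}

Throughout this section, $k\in\{6,7,8\}$, $a=k-5$ and $b=k+1$. Thus $b$ is equal
to $7a$, $4a$ or $3a$ when $k$ is $6$, $7$ or $8$ respectively. We give each
position a weight which Painter can prevent from growing by more than $2b$ in
any round.

\begin{defn}
A \emph{rooted tree} is a red tree with a distinguished path on $k-5$ vertices,
such that every vertex is within distance $2$ of this path. Vertices at distance
$0$, $1$ and $2$ from it are \emph{central}, \emph{outer} and \emph{terminal}
respectively. A \emph{pending path} is a red $P_3$ whose ends both have two
slots. A vertex is \emph{plain} if it lies in no red edge.
\end{defn}

Painter will ensure that each non-trivial red component is a single edge, a
rooted tree or, if $k=7$, a pending path. None of these contains $P_k$. Plain
vertices and vertices of rooted trees have the following weights.
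\[
\begin{array}{l|ccc}
\text{slots}&2&1&0\\\hline
\text{plain}&0&a+b&a+3b\\
\text{central}&a+b&a+2b&a+3b\\
\text{outer}&3a+b&2a+2b&a+3b\\
\text{terminal}&a+3b&a+3b&a+3b
\end{array}
\]
The weight of a single edge depends on the total number of slots at its ends.
\[
\begin{array}{l|ccccc}
\text{slots}&4&3&2&1&0\\\hline
\text{weight}&2b&3b&4b&a+5b&2a+6b
\end{array}
\]
We call a single edge \emph{heavy} if it has at most two slots, and \emph{light}
otherwise. The weight of a pending path is $a$ plus the weight its three
vertices would have if they were central. The weight of a position is the sum of
all these weights.

\begin{lem}\label{lem:painter}
Whichever edge Builder chooses, Painter can colour it so that the red components
keep the above form and the weight increases by at most $2b$.
\end{lem}

\begin{proof}
If an end of a pending path receives a blue edge, Painter turns the path into a
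rooted tree in which that end is outer. With this convention, a blue edge $xy$
increases the weight by $\gamma(x)+\gamma(y)$, where $\gamma(v)=0$ if $v$ is
terminal or has no slots, and otherwise
\[
\gamma(v)=\begin{cases}
b-a&\text{if $v$ is outer,}\\
b&\text{if $v$ is central, or in a pending path or a light edge,}\\
a+b&\text{if $v$ is in a heavy edge, or is plain with two slots,}\\
2b&\text{if $v$ is plain with one slot.}
\end{cases}
\]
Let Builder choose an edge $xy$ which is not yet uncovered. If
$\gamma(x)+\gamma(y)\le2b$, then Painter colours it blue. Otherwise she colours
it red. In that case $x$ and $y$ both have a slot and neither is terminal.
Moreover one of them, say $y$, is plain or lies in a heavy edge $yy'$. It
follows that $x$ and $y$ are in different red components.

\case{1} $x$ is outer.

Then $\gamma(y)>a+b$, so $y$ is plain with one slot. It becomes terminal, and the
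weight increases by $2b$.

\case{2} $x$ is central.

Now $y$ becomes outer and $y'$, if it exists, becomes terminal. If $y$ is plain,
the increase is $3a+b$ or $a+b$. Otherwise $(y,y')$ have $(1,1)$, $(2,0)$ or
$(1,0)$ slots, and the increase is $3a+b$, $4a$ or $2a$ respectively. It is
always at most $3a+b\le2b$.

\case{3} $x$ is in a pending path, so $k=7$.

Painter first makes this path a rooted tree in which an end other than $x$ is
outer. This adds $a$ to the weight. She then proceeds as in Case~2, for a total
of at most $4a+b=2b$.

\case{4} $x$ and $y$ are plain.

They form a single edge, and the increase is $2b$, $2b-a$ or $2b-2a$.

\case{5} $x$ lies in a single edge $xx'$.

Up to exchanging $x$ and $y$, this is the only case left. The tables give the
following three facts.
\begin{enumerate}
\item Making both ends of a single edge central adds at most $2a$.
\item Making one end central and the other outer adds at most $4a$. It adds at
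most $3a$ if the outer end has at most one slot, as $y'$ does.
\item Making a plain vertex central adds $a+b$ if it has two slots, and $b$ if it
has one.
\end{enumerate}

If $k=6$, Painter makes $x$ central and $x'$ outer, and then proceeds as in
Case~2. The increase is at most $4a+(3a+b)=2b$.

If $k=8$, she makes $x'$, $x$ and $y$ central, and makes $y'$ outer if it exists.
The increase is at most $2a+(a+b)=2b$ if $y$ is plain, and at most $5a<2b$
otherwise.

Finally, let $k=7$. If $y$ is plain and both $x'$ and $y$ have two slots, then
$x'xy$ becomes a pending path, and the increase is at most $2a+(a+b)+a=2b$.
Otherwise she makes $x$ and $y$ central and the other vertices outer. The
increase is at most $4a+b=2b$ if $y$ is plain, and at most $7a<2b$ if not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let Painter follow Lemma~\ref{lem:painter}. The initial weight is $0$, and the
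game can end only with a blue copy of $H$. By the tables, every red component
weighs at least as much as its vertices would if they were plain. Hence the final
weight is at least $(a+3b)|H|-2b\,v_1(H)$. Dividing by $2b$ gives the result,
since $(a+3b)/(2b)=(2k-1)/(k+1)$.
\end{proof}

\section{Building, joining and closing blue paths}\label{sec:tools}

In this section $k\ge3$ is arbitrary. The first two lemmas are, up to constants,
the stages of Bednarska-Bzd\k{e}ga's strategy~\cite{BB}. The third is a weaker
form of a lemma of Beilis and Curbelo~\cite{BC}. We include short proofs.

\begin{lem}\label{lem:supply}
Starting from new vertices, Builder can produce disjoint blue copies of $P_3$ one
after another, obtaining the first $m$ within $3m+2k$ rounds for every $m$. The
strategy never returns to a finished copy, and the ends of that copy lie in no
other uncovered edge.
\end{lem}

\begin{proof}
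Builder maintains a red path $u_1\dots u_d$, restarting with a new vertex
whenever it is empty. He chooses $u_dy$ with $y$ new. If this edge is red, he
appends $y$ to the path. If it is the second blue edge at $u_d$, then he has
finished a copy of $P_3$, and he deletes $u_d$ from the path. Each deleted vertex
accounts for at most three rounds. Each of the fewer than $k$ vertices still on
the path accounts for at most two.
\end{proof}

\begin{lem}\label{lem:join}
Given $p$ disjoint blue paths with $N$ vertices in total, Builder can force a
blue path on at least $N-3k^2$ vertices within $2p+k^3$ rounds.
\end{lem}

\begin{proof}
Builder maintains a red path $u_1\dots u_d$ whose vertices are ends of distinct
blue paths, restarting with any such end whenever it is empty. While some blue
path contains no $u_i$, he chooses the edge from $u_d$ to an end $y$ of that path.
If it is red, he appends $y$. If it is blue, two blue paths merge and he deletes
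$u_d$. There are fewer than $p$ blue answers, and so fewer than $p+k$ red ones.
At the end, fewer than $k$ blue paths remain.

From now on Builder discards any path with fewer than $k$ vertices. While two
paths remain, he chooses all $k^2$ edges between the last $k$ vertices of one and
the first $k$ vertices of the other. Since $P_k\subseteq K_{k,k}$, one of these is
blue, and it joins the paths with a loss of fewer than $2k$ vertices. There are
at most $k-2$ such joins and at most $k-1$ discarded paths.
\end{proof}

\begin{lem}\label{lem:close}
For $n\ge2k+2$, we have $\rr(P_k,C_n)\le\rr(P_k,P_{n+2k})+8k^2$.
\end{lem}

\begin{proof}
Builder forces a blue path $x_1\dots x_{n+2k}$ and takes new vertices
$w_1,\dots,w_{2k}$. He chooses $w_jx_i$ and $w_jx_{i+n-2}$ for all
$1\le i,j\le2k$. If both edges are blue for some $i$ and $j$, he has a blue $C_n$.
Otherwise there are at least $4k^2$ red edges on $6k$ vertices. This is
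impossible, as a $P_k$-free graph on $m$ vertices has at most $(k-2)m/2$ edges by
the Erd\H{o}s--Gallai theorem~\cite{EG}.
\end{proof}

\section{Bounding $\rr(P_k,P_n)$ for $5\le k\le7$}\label{sec:upper}

Fix $k\in\{5,6,7\}$, and set
\[
R=2k+2,\qquad B=2k-4,\qquad\text{so that }R-B=6.
\]
Builder will grow a union $L$ of disjoint non-trivial blue paths, and finally
join them by Lemma~\ref{lem:join}. Informally, he earns $B$ for each edge of $L$
and pays $R$ for each red edge. He also owes $3$ for each end of a path of $L$,
which pays for the final joining. We show that he can keep his balance bounded
below.

\subsection{Objects and moves}

Builder keeps a stock of \emph{objects} of two kinds.

\begin{defn}
A \emph{string} is a red path $v_1\dots v_j$ with $1\le j\le k-1$ and with at
least one slot. All its vertices are its \emph{members}. Its \emph{type} is
$[s_1\dots s_j]$, up to reversal, where $s_i$ is the number of slots of $v_i$.

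A \emph{token of level $j$}, where $1\le j\le k-2$, is a vertex $v$ with $s\ge1$
slots, together with a red path of length $j$ starting at $v$. Its only member is
$v$, and its type is $[s]_j$.

In both cases the \emph{support} is the vertex set of the red path. Tokens of
level at least $k-3$ are \emph{high}, and all other objects are \emph{low}.
\end{defn}

We treat new vertices as strings of type $[2]$, but do not count them in the
stock. No vertex will be a member of two objects, and every end of a path of $L$
will be a member of one. An object is discarded when its members have no slots
left. Initially $L$ and the stock are empty. Builder uses three kinds of
\emph{move}, and each outcome of a move has a \emph{reward}.

\smallskip\noindent\emph{Splitting.}
A string $v_1\dots v_j$ with $j\ge2$ is replaced by tokens: each $v_i$ with a slot
becomes a token of level $\max\{i-1,j-i\}$. This takes no rounds and has
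reward~$0$.

\smallskip\noindent\emph{Supplying.}
Builder resumes the strategy of Lemma~\ref{lem:supply} until it finishes its next
$P_3$. This is added to $L$, and its ends become strings of type $[1]$. The reward
is $2B-R$.

\smallskip\noindent\emph{Querying.}
Builder takes two objects with disjoint supports and chooses an edge $xy$ between
a member of each. Both $x$ and $y$ must have a slot, and they must not be the two
ends of one path of $L$. If $xy$ is blue, it is added to $L$, each of $x$ and $y$
loses a slot, and the reward is $B$. If it is red, the reward is $-R$. The
permitted queries, and the effects of a red answer, are as follows.
\begin{enumerate}
\item[(Q1)] Both objects are strings. Each of $x$ and $y$ is either an end of its
string, or an inner vertex next to an end with no slots. After a red answer, that
slotless end is dropped in the latter case, and the strings are concatenated
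along $xy$. We require that the result has fewer than $k$ vertices.
\item[(Q2)] At most one object is high, and their red paths contain subpaths
starting at $x$ and at $y$ of total length at least $k-2$. A red answer is then
impossible, so this move has only one outcome.
\item[(Q3)] $x$ is a token of level $k-3$ and $y$ is new. After a red answer, $x$
is kept and $y$ becomes a token of level $k-2$.
\item[(Q4)] $k=7$, and $x$ and $y$ are tokens of level $2$. After a red answer,
both become tokens of level $3$, each using $xy$ and the old path of the other.
\item[(Q5)] $k=7$, $x$ is the middle of a string on three vertices, and $y$ is a
token of level $3$. After a red answer, $y$ is kept and the string is replaced by
tokens: $x$ has level $4$, and each end with a slot has level $5$.
\end{enumerate}

A move is specified by its kind, the types of its input objects and the positions
of $x$ and $y$ in them. So there are finitely many moves. We record the stock as
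a vector $\sigma=(\sigma_\tau)$, where $\sigma_\tau$ counts the objects of type
$\tau$. Each outcome of a move has a fixed reward $g$ and adds a fixed vector
$\delta$ to $\sigma$.

\begin{lem}\label{lem:available}
Builder can perform a move whenever $\sigma_\tau\ge2k^2$ for each of its input
types $\tau\ne[2]$.
\end{lem}

\begin{proof}
Only queries between two objects of the stock need an argument. Tokens never
return to strings. Hence the current strings, and the strings that have been
split, are pairwise disjoint. Low tokens arise only from splitting and from~(Q4).
A split string yields at most $k-1$ tokens, each of which receives at most one
red answer in~(Q4). Hence every vertex lies in the supports of at most $2(k-1)$
low objects.

Each query involves at most one high object. Builder picks this one first if
there is one, and otherwise picks either object first. Its support meets the
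supports of at most $2(k-1)^2$ low objects. At most one further object is
excluded because it contains the other end of the relevant path of $L$. As
$2(k-1)^2+1<2k^2$, a suitable second object exists.
\end{proof}

\subsection{Prices}

Let $M=1000$. For each type $\tau\ne[2]$, let $\mu_\tau$ be $-3$ times the number
of members with exactly one slot.

\begin{defn}
A \emph{price vector} is a point $\pi$ of the box $\Pi=\prod_\tau[\mu_\tau,M]$.
The \emph{profit} of an outcome $(g,\delta)$ is $g+\ip{\pi}{\delta}$. A move is
\emph{good at $\pi$} if $\pi_\tau<M$ for each of its input types $\tau\ne[2]$, and
each of its outcomes has non-negative profit.
\end{defn}

The next lemma is proved in the Appendix.

\begin{lem}\label{lem:good}
At every price vector, some move is good.
\end{lem}

We now let the prices depend on the stock, in such a way that scarce types have
price $M$ and are therefore never needed.

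\begin{lem}\label{lem:potential}
There are a real function $\Phi$ on integer vectors $\sigma$ and a constant $C$
with the following properties.
\begin{enumerate}
\item $\Phi(\sigma)\le\ip{\mu}{\sigma}+C$ for all $\sigma$.
\item For every $\sigma$ there is a move such that $\sigma_\tau\ge2k^2$ for each of
its input types $\tau\ne[2]$, and $g+\Phi(\sigma+\delta)\ge\Phi(\sigma)$ for each
of its outcomes $(g,\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell_1,\dots,\ell_m$ be the profits of all outcomes, regarded as affine
functions of $\pi$. Their zero sets cut $\Pi$ into finitely many polytopes. Let $V$
be the set of all vertices of these polytopes. Choose $\varepsilon>0$ no larger
than any non-zero value of $|\ell_i(\pi)|$ or $M-\pi_\tau$ with $\pi\in V$. Choose
$D>0$ such that $|\ip{\pi}{\delta}|\le D$ for all $\pi\in\Pi$ and all outcomes.
Let $\Lambda$ be a Lipschitz constant for $W=\sum_i|\ell_i|$, and put
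$K=3D/\varepsilon$ and $K'=2k^2+K\Lambda+K$. Define
\[
f_\sigma(\pi)=\sum_\tau\pi_\tau(\sigma_\tau-K')+KW(\pi),\qquad
\Phi(\sigma)=\min_{\pi\in\Pi}f_\sigma(\pi).
\]
Since $f_\sigma$ is affine on each polytope, the minimum is attained in $V$. Taking
$\pi=\mu$ gives~(i).

Fix $\sigma$, and let $U=\{\pi\in V:f_\sigma(\pi)\le\Phi(\sigma)+2D\}$. We make two
observations. First, no $\ell_i$ is positive at one point of $U$ and negative at
another. Otherwise, at their midpoint $|\ell_i|$ would be at least $\varepsilon$
below its average over the two points. By convexity of the other terms, $f_\sigma$
would be at most $\Phi(\sigma)+2D-K\varepsilon<\Phi(\sigma)$ there. Second, if
$\sigma_\tau<2k^2$, then $\pi_\tau=M$ for all $\pi\in U$. Otherwise, increasing
$\pi_\tau$ by $\varepsilon$ would keep $\pi$ in $\Pi$ and decrease $f_\sigma$ by at
least $\varepsilon(K'-2k^2-K\Lambda)=3D$.

Let $\pi^*$ be the average of the points of $U$, and take a move which is good at
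$\pi^*$. By the second observation, its input types satisfy $\sigma_\tau\ge2k^2$.
Let $(g,\delta)$ be one of its outcomes, with profit $\ell_i$. As
$\ell_i(\pi^*)\ge0$, the first observation shows that $\ell_i\ge0$ on $U$. Let
$\pi\in V$ minimise $f_{\sigma+\delta}$. Since $|f_{\sigma+\delta}-f_\sigma|\le D$ on
$\Pi$, we have $\pi\in U$. Therefore
\[
g+\Phi(\sigma+\delta)=f_\sigma(\pi)+\ell_i(\pi)\ge\Phi(\sigma).\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Builder repeatedly performs the move given by Lemma~\ref{lem:potential}(ii), which
is possible by Lemma~\ref{lem:available}. Suppose that $L$ currently consists of
$p$ paths with $N$ vertices in total. Let $r$ be the number of red answers to
queries plus the number of supplying moves. By Lemma~\ref{lem:supply}, at most
$N-p+r+2k$ rounds have been played. The total reward is $B(N-p)-Rr$, and
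$\ip{\mu}{\sigma}=-6p$. So Lemma~\ref{lem:potential} gives
\[
\Phi(0)\le B(N-p)-Rr+\Phi(\sigma)\le B(N-p)-Rr-6p+C.
\]
Since $B+6=R$, this says that
\begin{equation}\label{eq:balance}
r+p\le BN/R+O(1).
\end{equation}

Every move other than splitting increases $N-p+r$, and only finitely many splits
can occur in succession. By~\eqref{eq:balance}, $N$ therefore eventually reaches
$n+3k^2$. At the first such moment $N=n+O(1)$, and Builder applies
Lemma~\ref{lem:join} to obtain a blue $P_n$. The number of rounds is at most
\[
(N-p+r)+2p+O(1)\le\Bigl(1+\frac BR\Bigr)N+O(1)=\frac{2k-1}{k+1}n+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $P_n\subseteq C_n$, Lemma~\ref{lem:close} shows that it suffices to consider
paths. Theorem~\ref{thm:cdll} gives both bounds for $k=3,4$ and the lower bound
for $k=5$. Theorem~\ref{thm:lower} gives the lower bound for $k=6,7,8$, and hence
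for all $k\ge8$ by monotonicity. The upper bound for $k=5,6,7$ is
Theorem~\ref{thm:upper}. For $k\ge8$ it is the bound of~\cite{BB}, which also
follows from Lemmas~\ref{lem:supply} and~\ref{lem:join} with
$m=p=\lceil n/3\rceil+k^2$.
\end{proof}

\appendix
\section{Finding a good move}

We prove Lemma~\ref{lem:good}. Fix a price vector, and suppose that no move is
good. We use the symbol of a type to denote its price as well. The type $[2]$ and
discarded objects have price $0$.

Our assumption means the following. If the inputs of a move all have price less
than $M$, then for at least one outcome their total price exceeds the reward plus
the total price of the resulting objects. We use this to bound prices from below.
All our bounds are less than $M$, so we may always assume that the type being
bounded has price less than $M$.

\subsection{Basic inequalities}

Put $h=-[1]$. Then $h\le3$ by the definition of $\Pi$. The supplying move has
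profit $2B-R-2h=2(k-5-h)$, so
\[
k-5<h\le3.
\]
For a query between two new vertices, a blue answer has profit $B-2h\ge0$. So a
red answer has negative profit, which means that $[22]<R$. In each case we shall
reach a contradiction by showing that
\begin{equation}\label{eq:goal}
[22]\ge R.
\end{equation}

Let $\alpha=B-h$ and $\beta=B+h$. We claim that, for $s=1,2$,
\begin{equation}\label{eq:high}
[s]_{k-2}\ge s\beta\qquad\text{and}\qquad[s]_{k-3}\ge s\alpha.
\end{equation}
Indeed, (Q2) with a string of type $[1]$ gives $[s]_{k-2}\ge\beta+[s-1]_{k-2}$.
Hence a red answer in~(Q3) has profit at least $2\beta-R>0$. The blue answer must
then have negative profit, so $[s]_{k-3}\ge\alpha+[s-1]_{k-3}$.

Splitting bounds the price of a string from below by any lower bounds we have for
its tokens. We also use three forms of~(Q1). Let $w$ be a string type with a
chosen vertex, which we underline. Let $w^-$ be $w$ with one slot removed at this
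vertex, and let $w^+$ be the string created by a red answer. Querying against a
new vertex, against a string of type $[1]$, or against the same vertex of a second
copy of $w$ gives respectively
\begin{align}
w&\ge\min\{w^+-R,\ \alpha+w^-\},\tag{N}\\
w&\ge\min\{w^++h-R,\ \beta+w^-\},\tag{O}\\
w&\ge\min\{(w^+-R)/2,\ B/2+w^-\}.\tag{D}
\end{align}

\subsection{The case $k=5$}

Here $R=12$, $B=6$, $\alpha+\beta=12$ and $\alpha\ge3$. Splitting and
\eqref{eq:high} give
\[
[2222]\ge48,\qquad[1221]\ge30,\qquad[1111]\ge24,\qquad[0122]\ge27.
\]
Let $z=\min\{[01],3\}$. By~(D),
\[
[\ul11]\ge\min\{6,\,3+[01]\}=3+z,\qquad[1\ul2]\ge\min\{9,\,3+[11]\}\ge6+z.
\]
If $z=3$, then (D) gives $[\ul22]\ge\min\{18,\,3+[12]\}\ge12$. If $z<3$, then
$[01]=z$, and querying $[\ul22]$ against $[0\ul1]$ gives
\[
[22]\ge\min\{[0122]-12-z,\ 6-z+[12]\}\ge12.
\]
So \eqref{eq:goal} holds.

\subsection{Preparation for $k=6$ and $k=7$}

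We first reduce \eqref{eq:goal} to three estimates.

\begin{lem}\label{lem:reduce}
If $[2222]\ge3R$, $[122]\ge2R-\alpha$ and $[11]\ge R-2\alpha$, then $[22]\ge R$.
\end{lem}

\begin{proof}
Three applications of~(N) give
\begin{align*}
[\ul222]&\ge\min\{[2222]-R,\ \alpha+[122]\}\ge2R,\\
[1\ul2]&\ge\min\{[122]-R,\ \alpha+[11]\}\ge R-\alpha,\\
[\ul22]&\ge\min\{[222]-R,\ \alpha+[12]\}\ge R.\qedhere
\end{align*}
\end{proof}

Next we bound the tokens of levels $2$ and $3$. If $k=6$, put $c=4$. Then (Q2)
between two tokens of the same type gives $[s]_2\ge sc$. If $k=7$, put
$c=\min\{[1]_3,\,[2]_3/2,\,9\}$, so that $[s]_3\ge sc$. When $c<9$, one of the
types $[1]_3$ and $[2]_3$ has price less than $M$ and falls in price by at most $c$
on losing a slot. We call it the \emph{cheap} type.

\begin{lem}\label{lem:tokens}
If $k=7$, then $c\ge5$, $[s]_2\ge s(10-c)$ for $s=1,2$, and $[2]_2\ge6$.
\end{lem}

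\begin{proof}
Suppose that $c<9$. Then (Q2) between two cheap tokens has profit at least
$10-2c$, so $c>5$. Also, (Q2) between a cheap token and a token of level $2$ gives
$[s]_2\ge10-c+[s-1]_2$. For any $c$, (Q4) gives
\[
[1]_2\ge\min\{c-8,\,5\},\qquad[2]_2\ge\min\{2c-8,\,5+[1]_2\}.
\]
These show that $[s]_2\ge s(10-c)$ when $c=9$ too. In particular $[1]_2\ge1$, and
so $[2]_2\ge\max\{20-2c,\,\min\{2c-8,6\}\}\ge6$.
\end{proof}

\begin{lem}\label{lem:long}
Let $w=[s_1\dots s_{k-2}]$ with $s_1\ge1$. Then $w\ge\min\{X_1,X_2,X_3\}$, where
\begin{align*}
X_1&=2h-6+(s_1+s_{k-3})\alpha+s_{k-2}\beta+c(s_2+\dots+s_{k-4}),\\
X_2&=2h-6+(s_2+s_{k-2})\alpha+s_1\beta+c(s_3+\dots+s_{k-3}),\\
X_3&=(s_1+s_{k-2})\beta+\begin{cases}
4(s_2+s_3)&\text{if }k=6,\\
c(s_2+s_4)+(10-c)s_3&\text{if }k=7.
\end{cases}
\end{align*}
If $s_{k-2}=0$, then $X_2$ may be omitted.
\end{lem}

\begin{proof}
Apply~(O) repeatedly, at the first vertex until it has no slots and then at the
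last vertex. Each blue answer contributes $\beta\ge\alpha$ for the slot it uses.
After a red answer, split the resulting string on $k-1$ vertices. Each slot then
contributes at least $\beta$ at an end, at least $\alpha$ next to an end, and at
least $c$ elsewhere. The added vertex and the red answer together contribute at
least $\beta+h-R=2h-6$. So a red answer at the first vertex gives at least $X_1$,
and a red answer at the last vertex gives at least $X_2$. If all answers are blue,
splitting the remaining string gives at least $X_3$.
\end{proof}

\subsection{The case $k=6$}

Here $R=14$, $B=8$, $\alpha=8-h$, $\beta=8+h$ and $1<h\le3$.
Lemma~\ref{lem:long} gives the following bounds.
\[
\begin{array}{c|ccc|c}
w&X_1&X_2&X_3&\text{lower bound}\\\hline
{[2222]}&50&50&48+4h&50\\
{[2211]}&34&38+h&36+3h&34\\
{[2112]}&38+h&38+h&40+4h&38\\
{[1111]}&22+h&22+h&24+2h&22
\end{array}
\]
Splitting gives $[002]\ge8$. Hence
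\begin{align*}
[0\ul12]&\ge\min\{([2112]-14)/2,\ 4+[002]\}\ge12&&\text{by (D)},\\
[0\ul22]&\ge\min\{([2222]-14)/2,\ 4+[012]\}\ge16&&\text{by (D)},\\
[\ul122]&\ge\min\{[1122]+h-14,\ \beta+[022]\}\ge20+h&&\text{by (O)}.
\end{align*}
So the first two hypotheses of Lemma~\ref{lem:reduce} hold.

\case{1} $[01]\ge0$.

By~(D), $[\ul11]\ge\min\{([1111]-14)/2,\ 4+[01]\}\ge4\ge2h-2=R-2\alpha$. Thus
Lemma~\ref{lem:reduce} gives~\eqref{eq:goal}.

\case{2} $[01]<0$.

Applying (Q2) to $[0\ul1]$ and a token of level $3$ gives $[s]_3\ge8s$. Splitting
now gives $[0112]\ge24$ and $[0122]\ge28$. Also $[02]\ge0$ by the definition of
$\Pi$. Querying against $[0\ul1]$, whose price is negative, we obtain
\begin{align*}
[\ul12]&\ge\min\{[0112]-14,\ 8+[02]\}\ge8,\\
[\ul22]&\ge\min\{[0122]-14,\ 8+[12]\}\ge14.
\end{align*}
So \eqref{eq:goal} holds again.

\subsection{The case $k=7$}

Here $R=16$, $B=10$, $\alpha=10-h$, $\beta=10+h$, $2<h\le3$ and $5\le c\le9$.
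Lemma~\ref{lem:long} gives the following bounds, where the last two rows assume
that $3c\ge20-h$.
\[
\begin{array}{c|ccc|c}
w&X_1&X_2&X_3&\text{lower bound}\\\hline
{[22221]}&44-h+4c&44+h+4c&50+3h+2c&64-h\\
{[22211]}&34+4c&44+h+3c&50+3h+c&54\\
{[22210]}&24-h+4c&&40+2h+c&44-h\\\hline
{[22111]}&34+3c&44+h+2c&40+3h+2c&54-h\\
{[11210]}&14+3c&&30+h&34-h
\end{array}
\]
Splitting and Lemma~\ref{lem:tokens} give
\begin{gather*}
[0222]\ge20+\max\{6,\,20-2c\},\qquad[2112]\ge30,\qquad[1111]\ge20,\\
[0120]\ge7,\qquad[002]\ge6,\qquad[001]\ge10-c.
\end{gather*}
By~(O), we have $[\ul1222]\ge\min\{[11222]+h-16,\ \beta+[0222]\}$. Therefore
\begin{equation}\label{eq:1222}
[1222]\ge36+h,\qquad\text{and}\qquad[1222]\ge38+h\ \text{ if }c\le6.
\end{equation}
Recalling that $[01]\ge-3$, we deduce that
\begin{align*}
[\ul2222]&\ge\min\{[12222]+h-16,\ \beta+[1222]\}\ge48&&\text{by (O)},\\
[\ul11]&\ge\min\{([1111]-16)/2,\ 5+[01]\}\ge2&&\text{by (D)}.
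\end{align*}
Since $R-2\alpha=2h-4\le2$, by Lemma~\ref{lem:reduce} it remains to show that
$[122]\ge22+h$.

\case{1} $3c\ge20-h$.

Using all five rows of the table, we obtain in turn
\begin{align*}
[012\ul1]&\ge\min\{[01211]+h-16,\ \beta+[0120]\}\ge18&&\text{by (O)},\\
[012\ul2]&\ge\min\{[01222]-16,\ \alpha+[0121]\}\ge28-h&&\text{by (N)},\\
[\ul1122]&\ge\min\{[11122]+h-16,\ \beta+[0122]\}\ge38&&\text{by (O)},\\
[0\ul12]&\ge\min\{([2112]-16)/2,\ 5+[002]\}\ge7&&\text{by (D)},\\
[0\ul22]&\ge\min\{([2222]-16)/2,\ 5+[012]\}\ge12&&\text{by (D)},\\
[\ul122]&\ge\min\{[1122]+h-16,\ \beta+[022]\}\ge22+h&&\text{by (O)}.
\end{align*}

\case{2} $3c<20-h$.

Now $c<6$, so there is a cheap type. Put $q=10-c$. Then $q>4>h$ and
$3q>10+h\ge7+2h$. Splitting gives $[101101]\ge2\beta+2c$, so by~(D),
\[
[10\ul1]\ge\min\{12+h-q,\ 5+q\}\ge12+2h-2q.
\]
Two applications of~(Q5) with a cheap token, together with~\eqref{eq:high}, give
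\begin{align*}
[1\ul11]&\ge\min\{\alpha+2\beta-16,\ q+[101]\}\ge12+2h-q,\\
[1\ul21]&\ge\min\{2\alpha+2\beta-16,\ q+[111]\}\ge12+2h.
\end{align*}
Finally, (N) and~\eqref{eq:1222} give
\[
[12\ul2]\ge\min\{[1222]-16,\ \alpha+[121]\}\ge22+h.
\]

Thus \eqref{eq:goal} holds in every case, contradicting $[22]<R$. This proves
Lemma~\ref{lem:good}.\qed

\end{document}
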